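\documentclass{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\def\C{\mathbb{C}}\def\P{\mathbb{P}}\def\A{\mathbb{A}}
\def\O{\mathcal{O}}\def\cE{\mathcal{E}}\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}\def\cV{\mathcal{V}}
\def\cA{\mathcal{A}}\def\cH{\mathcal{H}}\def\cX{\mathcal{X}}
\def\D{\mathsf{D}}\def\lin{\mathrm{lin}}\def\sHom{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\Spec}{Spec}

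\title{Graded D-branes on an arbitrary Landau--Ginzburg variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Isik and Shipman identifies the derived category of the zero locus of a regular section of a vector bundle with the category of graded D-branes on the total space of the dual bundle. We drop the assumptions that the space is a vector bundle and that the potential is linear. Take any even $\C^\times$ action on a nonsingular quasi-projective variety and any potential of weight two, and let $Z$ be the fixed subscheme of the critical scheme. We show that the category of graded D-branes has a bounded t-structure if and only if every critical point flows to a fixed point, and that there is then a heart glued from coherent sheaves on $Z$. We determine exactly when the category is the derived category of a scheme, compatibly with a polarization. In particular, it is $D^b\coh(Z)$ whenever all critical points are fixed. We also obtain a Bondal--Orlov theorem for Landau--Ginzburg pairs.
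\end{abstract}

\tableofcontents

\section{Introduction}

Our starting point is Theorem 3.4 of \cite{Sh}, the equivalence on which Shipman's geometric proof of Orlov's theorem \cite{Or} rests. It concerns one special family of Landau--Ginzburg models, and we ask what becomes of it for the others. We first fix some terminology.

Put $\Gamma=\C^\times$. An \emph{LG pair} $(S,F)$ will mean a nonsingular quasi-projective complex variety $S$ with a $\Gamma$ action in which $-1$ acts trivially, together with a regular function $F$ of degree $2$. Here $f$ has degree $n$ if $f(\lambda x)=\lambda^nf(x)$. A \emph{graded D-brane} is an equivariant vector bundle with an endomorphism of degree $1$ whose square is $F$. We write $\D(S,F)$ for the triangulated category of graded D-branes, which is $\mathbf{D}\mathrm{MF}^\Gamma(S,F)$ in \cite{Sh}. We write $D^b(X)$ for $D^b\coh(X)$.

Let $\cV$ be a vector bundle on a nonsingular quasi-projective variety $Y$, and let $s$ be a section with zero scheme $Z$. Then $s$ is a fiberwise linear function $F^\lin$ on the total space $S^\lin$ of $\cV^\vee$. Giving the fiber coordinates degree $2$ makes $(S^\lin,F^\lin)$ an LG pair.

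\begin{thm*}[{3.4 \cite{Sh}; see also \cite{Is}}]
If $s$ is regular, then pulling back to $S^\lin|_Z$ and pushing forward gives an equivalence $D^b(Z)\to\D(S^\lin,F^\lin)$.
\end{thm*}

Hirano \cite{Hi} extended this theorem to allow a reductive group action and a second potential pulled back from $Y$. Regularity can be dropped by passing to the derived zero locus, see \cite{Is,To2}. In all these versions the space is a vector bundle and the potential is affine linear on its fibers.

Now let $(S,F)$ be arbitrary. It still determines data of the same kind. Let $C$ be the critical scheme of $F$, and let $Y=\bigsqcup Y_k$ be the fixed locus with its decomposition into components. Let $\cV$ be the degree $2$ part of $\Omega_S|_Y$. Then $s=dF|_Y$ is a section of $\cV$, with zero scheme $Z=C\cap Y=\bigsqcup Z_k$. So we have a \emph{linear model} $(S^\lin,F^\lin)$, formed component by component. We say that $x\in S$ \emph{has a limit} if $\lim_{\lambda\to0}\lambda x$ exists in $S$. If $p$ sends a point to its limit and $i$ is the inclusion of $p^{-1}(Z)$, then the functor $i_*p^*$ still makes sense, one component at a time.

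Our first theorem says what survives for every LG pair.

\begin{mthm}\label{A}
The category $\D(S,F)$ has a bounded t-structure if and only if every critical point of $F$ has a limit. In that case it is idempotent complete, and it has a bounded t-structure whose heart is Noetherian and is filtered by Serre subcategories with successive quotients $\coh(Z_k)$. If $Z$ is finite, this heart has finite length.
\end{mthm}

The condition holds, for instance, whenever $C$ is proper. Nothing is assumed about the singularities of $C$ or the weights of the action. The second theorem says exactly when the equivalence itself survives.

\begin{dfn}[Conical pair]
A closed point $z\in Z$ is \emph{conical} if the Zariski cotangent space of $C$ at $z$ is concentrated in degrees $0$ and $2$. The pair $(S,F)$ is \emph{conical} if every critical point has a limit and every closed point of $Z$ is conical.
\end{dfn}

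This is a condition on the $\Gamma$-scheme $C$ alone. It holds if $C$ is the spectrum of a graded $\O_Z$-algebra generated in degree $2$, as it is for a linear model.

\begin{mthm}\label{B}
Let $(S,F)$ be an LG pair.
\begin{enumerate}
\item If $(S,F)$ is conical, then $\D(S,F)\simeq\D(S^\lin,F^\lin)$. If moreover $s$ is regular, then $i_*p^*$ induces an equivalence $D^b(Z)\simeq\D(S,F)$.
\item Let $\cL$ be an equivariant ample line bundle on $S$, and let $X$ be a nonempty connected quasi-projective scheme. There is an equivalence $\D(S,F)\simeq D^b(X)$ under which $-\otimes\cL$ is t-exact up to a shift if and only if $(S,F)$ is conical, $s$ is regular, and $X\cong Z$.
\end{enumerate}
\end{mthm}

In (2) the equivalence is arbitrary, and the condition on $\cL$ cannot be omitted (Example \ref{exoflop}). For nonsingular targets the picture is especially simple.

\begin{mthm}\label{C}
Let $(S,F)$ be an LG pair.
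\begin{enumerate}
\item If $\Gamma$ fixes every critical point, then the scheme $C$ is nonsingular and $\D(S,F)\simeq D^b(C)$.
\item Let $X$ be a nonsingular projective variety with ample canonical or anticanonical bundle. Then $\D(S,F)\simeq D^b(X)$ if and only if $C\cong X$ and $\Gamma$ acts trivially on $C$.
\end{enumerate}
\end{mthm}

The method is to restrict branes to the fixed locus. Along one attracting set, the cohomology sheaves of the restriction detect a t-structure with heart $\coh(Z_k)$. There is no recollement between different attracting sets. However, the normal directions have negative degree, and this lets us truncate a brane in finitely many steps, which is enough to glue.

Section \ref{s.cat} collects the facts we need about D-branes and attracting sets. Section \ref{s.one} treats a single attracting set, and Section \ref{s.glue} proves Theorem \ref{A}. In Section \ref{s.vb} we compare a pair with its linear model. Section \ref{s.app} completes the proofs of Theorems \ref{B} and \ref{C}.

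\begin{rmk}
The closest nonlinear result known to us is due to Teleman \cite{Te}. He shows that the $2$-periodic category of a Morse--Bott function is a twisted deformation of that of its critical locus. The deformation can be nontrivial, as Pomerleano and Preygel had observed. In Theorem \ref{C}(1) there is no twist and no deformation, and the Morse--Bott property is part of the conclusion. A different nonlinear extension of dimensional reduction, in cohomology, is given in \cite{DP}.
\end{rmk}

\begin{rmk}
The gluing is modeled on perverse coherent sheaves \cite{Be} and on the staggered sheaves of Achar and Treumann \cite{A,AT}, which also use weights to make truncations coherent. Its formal part is close to Jin's simple-minded reduction \cite{J}. Attracting sets are also the basis of the window theorems \cite{Se,HL,BFK}. There the group preserves the potential, whereas here twisting by a character of $\Gamma$ is the homological shift.
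\end{rmk}

\begin{rmk}
We treat varieties and not quotient stacks. Thus our results do not contain the gauged part of Hirano's theorem. Nor do they cover t-structures on Orlov's category of graded matrix factorizations of a general polynomial, for which see \cite{To1,ALT}.
\end{rmk}

\section{The category of graded D-branes}\label{s.cat}

All equivalences of triangulated categories are exact and $\C$-linear. By Sumihiro's theorem \cite{Su}, $S$ is covered by invariant affine open sets and has an equivariant ample line bundle $\cL$. Twisting by a character, we assume that $-1$ acts trivially on $\cL$. Over an invariant affine open set an equivariant sheaf is a graded module, and $[1]$ shifts the grading.

A \emph{curved sheaf} is an equivariant quasicoherent sheaf with an endomorphism $d$ of degree $1$ such that $d^2=F$. Curved sheaves have a derived category in which short exact sequences give triangles, and $\D(S,F)$ is its full subcategory of branes. We use the following facts from \cite[Section 2 and Lemma 3.2]{Sh}.

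\begin{enumerate}
\item[(D1)] A coherent curved sheaf has a finite resolution by branes, and so defines an object of $\D(S,F)$.
\item[(D2)] If $\cE$ is a brane and $\cG$ is a curved sheaf, then $\Hom^\bullet(\cE,\cG)$ is the cohomology of the total \v{C}ech complex of $\sHom(\cE,\cG)$, for any finite invariant affine cover.
\item[(D3)] If $v$ is a homogeneous vector field on an invariant affine open set, then $v(F)$ acts nullhomotopically on every brane there.
\item[(D4)] If $F=\sum f_jg_j$ with $f_j,g_j$ homogeneous, there is a Koszul brane $\cK(f;g)$. Its differential is contraction with $f$ plus exterior multiplication by $g$. If $f$ is a regular sequence, then $\cK(f;g)\to\O/(f)$ is an isomorphism in $\D(S,F)$.
\end{enumerate}
If $\cG$ is a graded $\O/(f)$-module with zero differential, then $\sHom(\cK(f;g),\cG)$ is the Koszul complex of $g$ on $\cG$. Up to signs it is $\cG\otimes\bigwedge(\theta_j)$ with $d\theta_j=g_j$ and $\deg\theta_j=\deg g_j-1$.

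Flat pullback and pushforward along a closed immersion are computed on sheaves. By (D2), such a pushforward is right adjoint to restriction of branes. If $\Gamma$ acts trivially on $Y$, then $\D(Y,0)=D^b(Y)$.

\subsection{Supports}

The \emph{support} of a brane $\cE$ is the support of the cohomology sheaf of $\sHom(\cE,\cE)$. It is closed and invariant, and it lies in $C$ by (D3). By (D2), a brane vanishes on an invariant open set exactly when that set misses its support, and branes with disjoint supports are orthogonal. For a closed invariant subset $B$, let $\D_B\subset\D(S,F)$ consist of the objects supported in $B$. The next lemma is standard, compare \cite{EP}.

\begin{lma}\label{local}
Let $B\subset S$ be closed and invariant, with complement $U$.
\begin{enumerate}
\item Restriction induces an equivalence $\D(S,F)/\D_B\simeq\D(U,F)$.
\item Every object of $\D_B$ is a summand of an iterated extension of coherent curved sheaves annihilated by the ideal of $B$.
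\end{enumerate}
\end{lma}
\begin{proof}
Choose invariant sections $h_j$ of line bundles $\cL_j$, each a twist of a power of $\cL$, whose common zero set is $B$. Let $K_n=\bigotimes_j(\O\xrightarrow{h_j^n}\cL_j^n)$, and let $C_n$ be the cone of $K_n\to\O$. The colimit of the $C_n$ is the sheaf \v{C}ech complex of the cover $\{h_j\neq0\}$ of $U$. So (D2) gives, for branes $E$ and $G$,
\[ \operatorname{colim}_n\Hom(E,G\otimes C_n)=\Hom(E|_U,G|_U). \]
We have $G\otimes K_n\in\D_B$. Thus every morphism over $U$ comes from a roof $E\to G\otimes C_n\leftarrow G$, and a morphism $E\to G$ which vanishes over $U$ factors through some $G\otimes K_n$. This proves that the functor in (1) is fully faithful. Given a brane $\cE$ on $U$, choose an equivariant coherent subsheaf $\cG$ of its direct image with $\cG|_U=\cE$. Then $\cG+d\cG$ is a coherent curved extension of $\cE$, so the functor is essentially surjective.

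If $E\in\D_B$, then its identity factors through some $E\otimes K_n$. This is an iterated extension of shifts of the curved sheaves $E\otimes H^j(K_n)$. Filtering them by powers of the ideal of $B$ gives (2).
\end{proof}

In particular, removing a closed invariant set which misses $C$ does not change the category. Note also that $F$ vanishes on $C$, by Euler's identity.

\begin{lma}\label{nonzero}
If $B\subset S$ is a nonempty nonsingular closed invariant subvariety consisting of critical points, then $\O_B$, with zero differential, is a nonzero object of $\D(S,F)$.
\end{lma}
\begin{proof}
Locally $B$ is cut out by homogeneous functions $f_j$ with independent differentials, and $F=\sum f_jg_j$. Since $dF=0$ along $B$, the $g_j$ vanish on $B$. Hence $\sHom(\cK(f;g),\O_B)$ has zero differential.
\end{proof}

\subsection{Attracting sets}

Let $A_k$ be the set of points with a limit in $Y_k$. We apply the theorem of Bia{\l}ynicki-Birula \cite{BB} to an equivariant nonsingular projective compactification of $S$. It shows that $A_k$ is a nonsingular locally closed subvariety, and that $p:A_k\to Y_k$ is locally a product with a positively graded affine space.

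If $U$ is an invariant affine open set meeting $Y_k$, then $U\cap A_k=p^{-1}(U\cap Y_k)$. Indeed, functions of negative degree on $U$ vanish on the right side, which is dense in the left side, so each point of the left side has its limit in $U$. Near $z\in Y_k$ we can therefore choose an invariant affine open set $U$ and homogeneous \'etale coordinates centered at $z$,
\begin{equation}\label{coords}
y,\ u,\ a,\ b\qquad\text{of degrees}\qquad 0,\ \ 2,\ \ \geq4,\ \ \leq-2,
\end{equation}
such that the $b_j$ generate the ideal of $A_k\cap U$ and $\O(A_k\cap U)=\O(Y_k\cap U)[u,a]$. The degree $2$ part of $p_*\O_{A_k}$ is $\cV$, with local frame $u$, and $F|_{A_k}=\sum s_iu_i$.

\begin{lma}\label{hessian}
A point $z\in Z_k$ is conical if and only if the matrix $H=\big(\partial^2F/\partial b_j\partial a_l\,(z)\big)$ is square and invertible. In that case $C\subset A_k$ near $z$, and $C\cap p^{-1}(z)$ is isomorphic to the vector space dual to $\coker(ds_z)$.
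\end{lma}
\begin{proof}
Write $F_x$ for $\partial F/\partial x$, which has degree $2-\deg x$. The cotangent space of $C$ at $z$ is $\langle da\rangle/\langle dF_b\rangle$ in degrees $\geq4$, and it is $\langle db\rangle/\langle dF_a\rangle$ in degrees $\leq-2$. These are the cokernels of $H$ and its transpose, which proves the first claim.

The $F_{a_l}$ have negative degree, so they vanish on $A_k$. If $H$ is invertible they generate its ideal near $z$, so $C\subset A_k$ there. On $p^{-1}(z)=\Spec\C[u,a]$ the functions $F_u$ and $F_a$ vanish, and $(u,F_b)$ is a system of polynomial coordinates. The remaining equations are $F_y=\sum u_i\,\partial_ys_i(z)=0$.
\end{proof}

Let $w_k$ be the degree of the fibers of $\cL$ along $Y_k$. Then
\begin{equation}\label{order}
\overline{A_k}\cap A_l\neq\emptyset\ \text{ and }\ k\neq l\quad\Longrightarrow\quad w_k<w_l .
\end{equation}
To see this, embed $S$ equivariantly in a projective space by a power of $\cL$. The least degree of a homogeneous coordinate not vanishing at $x$ is an upper semicontinuous function of $x$. On $A_k$ it is a fixed positive multiple of $w_k$, and the limit map is continuous on each of its level sets.

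Number the components so that $w_1\leq\dots\leq w_m$, and define open sets
\[ S_k=S\setminus\bigcup_{l>k}\overline{A_l},\qquad S_k^\circ=S_k\setminus(\overline{A_k}\setminus A_k). \]
By \eqref{order}, $A_k$ is a closed subset of $S_k^\circ$ with complement $S_{k-1}$. Let $\D_k\subset\D(S_k^\circ,F)$ consist of the objects supported in $A_k$. Suppose that every critical point has a limit. Then neither $S_0$ nor $S_k\setminus S_k^\circ$ contains a critical point. Lemma \ref{local} therefore gives
\begin{equation}\label{tower}
\D(S_0,F)=0,\qquad \D(S_k,F)\simeq\D(S_k^\circ,F),\qquad \D(S_k,F)/\D_k\simeq\D(S_{k-1},F).
\end{equation}

\section{Graded D-branes along an attracting set}\label{s.one}

In this section we fix one component of the fixed locus and drop the index $k$. We assume that its attracting set $A$ is closed in $S$. Since $F$ vanishes on $p^{-1}(Z)$, we have functors
\[ \Phi=i_*p^*:D^b(Z)\to\D_A,\qquad \rho:\D(S,F)\to D^b(Y), \]
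where $\rho$ restricts a brane to $Y$. The ideal of $Z$ in $Y$ is generated by the restrictions of the $F_{u_i}$. So by (D3), \emph{the cohomology sheaves of $\rho E$ are $\O_Z$-modules for every $E$.}

Let $\mathcal N$ be the restriction to $Y$ of the conormal bundle of $A$. Its degrees are those of the $b_j$. Put $c=\sum_j(1-\deg b_j)\geq0$.

\begin{lma}\label{restrict}
Let $M\neq0$ be a coherent sheaf on $Z$. Then $\rho\Phi M$ has cohomology in degrees $[-c,0]$, with $H^0=M$, $H^{-1}=0$ and $H^{-c}\neq0$.
\end{lma}
\begin{proof}
We have $\Tor^{\O_S}_n(\O_Y,\O_A)=\bigwedge^n\mathcal N$. Also $p^*M$ is Tor-independent of $\O_Y$ over $\O_A$, because $Y$ is a section of the flat map $p$. Hence $\Tor_n^{\O_S}(\O_Y,\Phi M)=M\otimes\bigwedge^n\mathcal N$.

Restrict a finite resolution of $\Phi M$ by branes to $Y$ and take its truncations. This exhibits $\rho\Phi M$ as an iterated extension of the graded sheaves $(M\otimes\bigwedge^n\mathcal N)[n]$. The piece with $n=0$ is $M$, and the others lie in degrees $\leq-3$. The piece with $n=\operatorname{rk}\mathcal N$ lies in degree $-c$, and the others lie in degrees $\geq3-c$.
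\end{proof}

\begin{lma}\label{key}
Let $E\in\D(S,F)$ satisfy $\rho E\in D^{\leq0}(Y)$, and let $N\in\coh(Z)$. Then $\Hom^n(E,\Phi N)=0$ for $n<0$, and $H^0\rho$ induces a bijection
\[ \Hom(E,\Phi N)\to\Hom(H^0\rho E,N). \]
\end{lma}
\begin{proof}
Let $\cG_j\subset\Phi N$ be the subsheaf whose direct image under $p$ is the part of degree $\geq j$. Then $\cG_j/\cG_{j+1}$ is a coherent sheaf on $Y$ placed in degree $j$. By adjunction, $\Hom^n(E,\cG_j/\cG_{j+1})=0$ for $n<j$.

We can compute $\Hom^\bullet(E,\cG_j)$ on $A$, using the preimage of an affine cover of $Y$. The resulting \v{C}ech complex lies in degrees $\geq j-j_0$, where $j_0$ depends only on $E$. So $\Hom^n(E,\cG_j)=0$ for fixed $n$ and $j\gg0$. By descending induction, $\Hom^n(E,\cG_2)=0$ for $n\leq1$.

Finally, $\Phi N/\cG_2$ is $N$, viewed as a sheaf on $Y$. The long exact sequence now gives $\Hom^n(E,\Phi N)=\Hom^n(\rho E,N)$ for $n\leq0$.
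\end{proof}

\begin{thm}\label{stratum}
The functor $\Phi$ identifies $\coh(Z)$ with the heart of a bounded t-structure on $\D_A$.
\end{thm}
\begin{proof}
By the two lemmas, $\Phi$ is fully faithful on $\coh(Z)$, and its image $\cA$ has no morphisms of negative degree.

We check that $\cA$ is closed under extensions. Let $\Phi N\to E\to\Phi M$ be a triangle and put $Q=H^0\rho E$. Since $H^{-1}\rho\Phi M=0$, we get an exact sequence $0\to N\to Q\to M\to0$, and this is a sequence of $\O_Z$-modules. Lemma \ref{key} gives a map $E\to\Phi Q$ inducing the identity of $Q$ and commuting with the maps from $\Phi N$. Complete it to a morphism from the given triangle to $\Phi N\to\Phi Q\to\Phi M$. The third component induces the identity of $M$, so it is the identity. Hence $E\cong\Phi Q$.

As $\Phi$ takes short exact sequences to triangles, $\cA$ is an admissible abelian subcategory, closed under extensions. By \cite[1.3.13--1.3.14]{BBD} it is the heart of a bounded t-structure on the triangulated subcategory $\mathsf T$ that it generates. A category with a bounded t-structure is idempotent complete \cite{LC}, so $\mathsf T$ is closed under summands.

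It remains to show that $\mathsf T=\D_A$. A limit of a critical point is critical, so objects of $\D_A$ are supported in $p^{-1}(Z)$. By Lemma \ref{local}(2) it suffices to show that a coherent curved sheaf $\cG$ on $p^{-1}(Z)$ lies in $\mathsf T$. There $d^2=0$, so by passing to $\ker d$ and $\operatorname{im}d$ we may assume $d=0$. Then $\cG$ is a finitely generated graded module over $\mathcal B=p_*\O_{p^{-1}(Z)}$, which is locally a positively graded polynomial ring over $\O_Z$.

Call a module \emph{induced} if it is $\mathcal B\otimes_{\O_Z}M$ for a graded coherent sheaf $M$ on $Z$. Induced modules lie in $\mathsf T$. Every $\cG$ is a quotient of the module induced from $\cG_{\leq n}$ for $n\gg0$. Since $\O_Z$ has finite Tor-dimension over $\mathcal B$, passing to syzygies reduces us to the case $\Tor_1^{\mathcal B}(\O_Z,\cG)=0$. In that case the submodules generated by the $\cG_{\leq n}$ form a finite filtration with induced quotients \cite[\S6, Lemma 1]{Q}.
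\end{proof}

We denote this t-structure by $(\D_A^{\leq0},\D_A^{\geq0})$. Lemma \ref{restrict} and the long exact cohomology sequence give the following.

\begin{cor}\label{amplitude}
Let $E\in\D_A$ be nonzero, with lowest and highest cohomology objects in degrees $n_0$ and $n_1$. Then $\rho E$ has its lowest and highest cohomology sheaves in degrees $n_0-c$ and $n_1$.
\end{cor}

\section{Gluing}\label{s.glue}

We keep the assumptions of Section \ref{s.one} and put $U=S\setminus A$. The inclusion of $\D_A$ need not have an adjoint on either side. The next lemma is the substitute.

\begin{lma}\label{approx}
Let $E\in\D(S,F)$.
\begin{enumerate}
\item $\Hom(E,\D_A^{\geq n})=0=\Hom(\D_A^{\leq-n},E)$ for $n\gg0$.
\item There is a triangle $E'\to E\to B$ with $B\in\D_A^{\geq1}$ and $\Hom(E',\D_A^{\geq1})=0$.
\item There is a triangle $B\to E\to E''$ with $B\in\D_A^{\leq0}$ and $\Hom(\D_A^{\leq0},E'')=0$.
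\end{enumerate}
\end{lma}
\begin{proof}
By Lemma \ref{key}, $\rho E\in D^{\leq n}(Y)$ implies $\Hom(E,\D_A^{\geq n+1})=0$. This gives the first half of (1).

For (2), suppose that the highest cohomology sheaf $M$ of $\rho E$ is in degree $n\geq1$. It is an $\O_Z$-module, so Lemma \ref{key} gives a map $E\to\Phi M[-n]$ inducing the identity of $M$. Since $H^{-1}\rho\Phi M=0$, the fiber $E_1$ of this map has $\rho E_1\in D^{\leq n-1}(Y)$. After finitely many steps we reach $E'\to E$ with $\rho E'\in D^{\leq0}(Y)$. Its cone lies in $\D_A^{\geq1}$ by the octahedral axiom.

For the rest we use duality of branes. It is an anti-equivalence from $\D(S,F)$ to $\D(S,-F)$ which preserves supports and commutes with $\rho$. If $B\in\D_A^{\leq0}$, then $\rho(B^\vee)=(\rho B)^\vee$ lies in $D^{\geq0}(Y)$. Corollary \ref{amplitude} for $(S,-F)$ gives $B^\vee\in\D_A^{\geq0}$. So the second half of (1) follows from the first half for $E^\vee$.

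Next apply (2) to a shift of $E^\vee$ and dualize. We get a triangle $B_1\to E\to E_1$ with $B_1\in\D_A$ and $\Hom(\D_A^{\leq0},E_1)=0$. Put $B=\tau_{\leq0}B_1$. The cone of $B\to E$ is an extension of $E_1$ by $\tau_{\geq1}B_1$, which proves (3).
\end{proof}

\begin{prop}\label{glue}
Suppose that $\D(U,F)$ has a bounded t-structure with heart $\cH'$. Then $\D(S,F)$ has a bounded t-structure for which the inclusion of $\D_A$ and the restriction to $U$ are t-exact. Its heart $\cH$ contains $\coh(Z)$ as a Serre subcategory with quotient $\cH'$. If $\cH'$ is Noetherian, so is $\cH$. If $\cH'$ has finite length and $Z$ is finite, then $\cH$ has finite length.
\end{prop}
\begin{proof}
Define
\begin{align*}
\D^{\leq0}&=\{E: E|_U\in\D(U,F)^{\leq0},\ \Hom(E,\D_A^{\geq1})=0\},\\
\D^{\geq1}&=\{G: G|_U\in\D(U,F)^{\geq1},\ \Hom(\D_A^{\leq0},G)=0\}.
\end{align*}
These are closed under extensions, and under $[1]$ and $[-1]$ respectively. Let $f:E\to G$ with $E\in\D^{\leq0}$ and $G\in\D^{\geq1}$. Then $f|_U=0$, so $f$ factors through some $B\in\D_A$ by Lemma \ref{local}. The map $E\to B$ factors through $\tau_{\leq0}B$, and $\tau_{\leq0}B\to G$ is zero. Thus $f=0$.

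Let $T$ be any object. By Lemma \ref{local} there is a map $E_0\to T$ restricting to $\tau_{\leq0}(T|_U)\to T|_U$. Lemma \ref{approx}(2) gives $E_1\to E_0$, an isomorphism over $U$, with $E_1\in\D^{\leq0}$. Let $G_1$ be the cone of $E_1\to T$. Lemma \ref{approx}(3) gives a triangle $B\to G_1\to G$ with $B\in\D_A^{\leq0}$ and $G\in\D^{\geq1}$. The fiber of $T\to G$ is an extension of $B$ by $E_1$, so it lies in $\D^{\leq0}$. Hence we have a t-structure. It is bounded by Lemma \ref{approx}(1), and both functors are t-exact by construction.

Restriction $\cH\to\cH'$ is exact with kernel $\coh(Z)$, so it induces a faithful functor $\cH/\coh(Z)\to\cH'$. Applying $H^0$ to lifts of objects and to roofs shows that this functor is essentially surjective and full.

Each $G\in\cH$ has a largest subobject lying in $\coh(Z)$, namely the image of $H^0(B)$ for $B\to G$ as in Lemma \ref{approx}(3). Suppose that an ascending chain $G_n\subset G$ is constant in $\cH'$ from $n_0$ on. Then all $G_n/G_{n_0}$ lie in the largest such subobject of $G/G_{n_0}$, so the chain stabilizes. When $Z$ is finite, the dual argument with Lemma \ref{approx}(2) handles descending chains.
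\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If every critical point has a limit, apply Proposition \ref{glue} to $A_k\subset S_k^\circ$ for $k=1,\dots,m$, using \eqref{tower}. Idempotent completeness follows from \cite{LC}.

Conversely, suppose that a critical point $x$ has no limit. Let $\nu$ be the finite map to $S$ from the normalization of the closure of $\Gamma x$. This curve is $\Spec\C[t]$ or $\Spec\C[t^{\pm1}]$, where $t$ has negative even degree $-r$. Put $E=\nu_*\O$, with zero differential. Multiplication by $t^n$ is a morphism $E\to E[-nr]$. On an invariant open set in which $\Gamma x$ is closed, this morphism is invertible and $E$ is nonzero by Lemma \ref{nonzero}. So $\Hom(E,E[-nr])\neq0$ for all $n\geq0$. This is impossible in a category with a bounded t-structure.
\end{proof}

Sometimes the gluing is trivial. Put $C_k=C\cap A_k$.

\begin{lma}\label{sum}
If every critical point has a limit and every $C_k$ is closed, then $\D(S,F)\simeq\bigoplus_k\D_k$.
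\end{lma}
\begin{proof}
The subcategories $\D_{C_k}$ are mutually orthogonal, and they are idempotent complete by Theorem \ref{A}. So their sum is a thick subcategory. It is everything, by Lemma \ref{local}(2) applied to $C$. Now Lemma \ref{local}(1) identifies $\D_{C_k}$ with $\D_k$.
\end{proof}

\section{Comparison with a vector bundle and section}\label{s.vb}

We return to the setting of Section \ref{s.one}. Let $\pi:S^\lin\to Y$ be the projection. The inclusion $\operatorname{Sym}\cV\subset p_*\O_A$ defines a smooth map $q:A\to S^\lin$ with $q^*F^\lin=F|_A$. Pulling back along $q$ and pushing forward to $S$ gives a functor
\[ \Lambda:\D(S^\lin,F^\lin)\to\D_A,\qquad\text{with}\quad\Lambda\Phi^\lin=\Phi, \]
where $\Phi^\lin$ is the functor $\Phi$ of the linear model. Theorem \ref{stratum} applies to both pairs. So $\Lambda$ is t-exact and is an equivalence on hearts.

Let $\cK$ be the distinguished brane on $S^\lin$ of \cite[Definition 3.1]{Sh}, which is locally $\cK(s;u)$. For a vector bundle $P$ on $Y$, put $\cK_P=\cK\otimes\pi^*P$. On the linear model $c=0$, so $\rho$ is t-exact. As $\rho\cK$ is the Koszul complex of $s$, the cohomology object of $\cK_P$ in degree $-n$ is $H_n(s)\otimes P$, where $H_n(s)$ denotes Koszul homology. In particular $\cK_P$ lies in degrees $\leq0$, and its $H^0$ is $P|_Z$.

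On a chart \eqref{coords}, let $\bar g_j\in\O_Y[a]$ be the restriction of $F_{b_j}$ to $b=u=0$.

\begin{lma}\label{koszul}
On a chart \eqref{coords}, and for $N\in\coh(Z)$, the space $\Hom^\bullet(\Lambda\cK,\Phi N)$ is the cohomology of the Koszul complex
\[ N[a]\otimes\textstyle\bigwedge(\theta_j),\qquad d\theta_j=\bar g_j,\qquad\deg\theta_j=1-\deg b_j\geq3. \]
\end{lma}
\begin{proof}
Lift the $s_i$ to functions $\tilde s_i$ of degree $0$ on the chart. Then $F=\sum\tilde s_iu_i+\sum b_jg_j$, where $g_j$ restricts to $\bar g_j$. By (D4), $\Lambda\cK=\cK(\tilde s;u)\otimes\O_A$ is isomorphic to $\cK(\tilde s;u)\otimes\cK(b;g)=\cK(\tilde s,b;u,g)$. So the space in question is the Koszul homology of $(u,g)$ on $N[u,a]$. Now divide by the regular sequence $u$.
\end{proof}

\begin{thm}\label{compare}
The functor $\Lambda$ is an equivalence if and only if every closed point of $Z$ is conical. The functor $\Phi:D^b(Z)\to\D_A$ is an equivalence if and only if, in addition, $s$ is regular.
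\end{thm}
\begin{proof}
Suppose that all points of $Z$ are conical. For $T\in\D(S^\lin,F^\lin)$ and $N\in\coh(Z)$, consider
\begin{equation}\label{map}
\Lambda:\Hom^\bullet(T,\Phi^\lin N)\to\Hom^\bullet(\Lambda T,\Phi N).
\end{equation}

We first show that \eqref{map} is bijective for $T=\cK_P$. Let $\cE\to\Lambda\cK_P$ be a resolution by a brane. Pullback along $q$, followed by composition with $\cE|_A\to q^*\cK_P$, gives a map of complexes on $Y$,
\[ \pi_*\sHom(\cK_P,\pi^*N)\to p_*\sHom(\cE|_A,p^*N). \]
By (D2), \eqref{map} is the induced map on hypercohomology. So it suffices to prove bijectivity on small charts \eqref{coords} around points of $Z$, with $P$ trivial. By Lemma \ref{hessian}, the $\bar g_j$ are then polynomial generators of $\O_Y[a]$. Lemma \ref{koszul}, applied to both pairs, shows that both sides of \eqref{map} are concentrated in degree $0$. In that degree the map is bijective, because $\cK$ lies in degrees $\leq0$ and $\Lambda$ is t-exact and an equivalence on hearts.

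Call $T$ \emph{$n$-good} if, for all $N$, the map \eqref{map} is bijective in degrees $\leq n$ and injective in degree $n+1$. By the five lemma, $n$-good objects are closed under extensions. If $T$ is $n$-good, then $T[1]$ is $(n+1)$-good. All objects in degrees $\leq0$ are $(-1)$-good. Suppose inductively that they are all $n$-good.

Given $M\in\coh(Z)$, choose a surjection $P\to M$ from a vector bundle on $Y$. It yields a map $\cK_P\to\Phi^\lin M$ which is surjective on $H^0$. The cone lies in degrees $\leq-1$, so it is $(n+1)$-good. Since $\cK_P$ is also $(n+1)$-good, so is $\Phi^\lin M$. Hence so is every object in degrees $\leq0$. Thus \eqref{map} is always bijective. The t-structures are bounded, so $\Lambda$ is an equivalence. If $s$ is regular, then $\Phi^\lin$ is an equivalence by \cite[Theorem 3.4]{Sh}, and therefore so is $\Phi$.

For the converses, let $z\in Z$ be a closed point with skyscraper sheaf $\C_z$. The sheaf $\Phi\C_z$ is supported on $p^{-1}(z)$, so morphisms to it can be computed on a chart. If $\Lambda$ is an equivalence, then $\Hom^\bullet(\Lambda\cK,\Phi\C_z)=\Hom^\bullet(\cK,\Phi^\lin\C_z)=\C$. By Lemma \ref{koszul}, the $\bar g_j$ then form a regular sequence generating the ideal $(a)\subset\C[a]$. So the matrix $H$ is invertible and $z$ is conical.

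Finally, suppose that $\Phi$ is an equivalence, and write $\Lambda\cK=\Phi Q$. By t-exactness, $H^{-1}(Q)=H_1(s)$. The complex in Lemma \ref{koszul} is zero in degree $1$, so $\Hom^1(Q,\C_z)=0$. Thus the minimal free resolution of $Q_z$ over $\O_{Z,z}$ has no term in degree $-1$, and $H_1(s)_z=0$. Hence $s$ is regular. Then $\Phi^\lin$ is an equivalence, so $\Lambda$ is one too, and every point of $Z$ is conical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
By Lemma \ref{hessian}, $C_k$ contains a neighborhood of $Z_k$ in $C$. Every point of $C_k$ is moved into this neighborhood by $\Gamma$, so $C_k$ is open in $C$. The $C_k$ partition $C$, so they are also closed. Now combine Lemma \ref{sum} with Theorem \ref{compare} for each $A_k\subset S_k^\circ$.
\end{proof}

\begin{exmp}
Take $S=\A^2$ and $F=ab^2$, with $\deg a=6$ and $\deg b=-2$. Every critical point has a limit, and $Z$ is a reduced point which is not conical. So $\D(S,F)$ has a heart equivalent to finite dimensional vector spaces. By Lemma \ref{koszul}, its simple object has graded endomorphism space $\C[a]\otimes\bigwedge(\theta)$, which is infinite dimensional.
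\end{exmp}

\section{Application to geometric phases}\label{s.app}

The module $p_*(\cL|_{A_k})$ is generated by its part of lowest degree $w_k$, which maps isomorphically to $\cL|_{Y_k}$. Hence
\begin{equation}\label{twist}
\Phi M\otimes\cL\cong\Phi(M\otimes\cL|_{Z_k})[-w_k],
\end{equation}
where on the right we forget the grading of $\cL|_{Z_k}$. If $w_k=0$, then invariant sections of powers of $\cL$ restrict on $A_k$ to pullbacks from $Y_k$.

\begin{proof}[Proof of Theorem \ref{B}(2)]
Sufficiency follows from part (1) and \eqref{twist}, since $Z$ is connected. For necessity, use the given equivalence to identify $\D(S,F)$ with $D^b(X)$, and write $\cX$ for the heart $\coh(X)$. By Theorem \ref{A}, every critical point has a limit, and $Z\neq\emptyset$.

\emph{Step 1: reduction to one attracting set.} For a closed point $z\in Z_k$, the skyscraper sheaf $\O_z$ on $S$ is a nonzero object by Lemma \ref{nonzero}. We have $\O_z\otimes\cL=\O_z[-w_k]$. Since a shift of $-\otimes\cL$ is t-exact, $w_k$ is the same for all $k$ with $Z_k\neq\emptyset$. Twist $\cL$ so that this value is $0$. Then $-\otimes\cL$ preserves $\cX$.

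By \eqref{order} each $C_k$ is closed, so Lemma \ref{sum} applies. But $D^b(X)$ is indecomposable because $X$ is connected \cite[Proposition 3.10]{Hu}. So only one $Z_k$ is nonempty. Replacing $S$ by $S_k^\circ$, we are in the setting of Section \ref{s.one} with $\D(S,F)=\D_A$. This category has a second heart $\cA=\Phi(\coh Z)$, which is also preserved by $-\otimes\cL$.

\emph{Step 2: points.} Let $z\in Z$ be a closed point. Choose finitely many invariant sections $h_j$ of a power $\cL^r$ whose only common zero on $Z$ is $z$. They exist because $\cL$ is ample and homogeneous sections of nonzero degree vanish on $Y$. Each $h_j$ is a natural transformation $E\to E\otimes\cL^r$. Let $\mathsf T_z$ be the triangulated subcategory of objects on which all the $h_j$ are nilpotent.

For either t-structure, naturality shows that an object lies in $\mathsf T_z$ exactly when its cohomology objects do. It also shows that $\mathsf T_z$ meets the heart in a Serre subcategory. So both t-structures restrict to $\mathsf T_z$, and $\cA\cap\mathsf T_z$ is the category of finite length $\O_{Z,z}$-modules.

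Suppose that $E\in\mathsf T_z$ has lowest and highest $\cA$-cohomology in degrees $n_0<n_1$. Then
\[ \Hom^{n_0-n_1}(E,E)=\Hom(H^{n_1}E,H^{n_0}E)\neq0, \]
since there is a nonzero map between any two nonzero finite length modules over a local ring. Thus each object of $\cX\cap\mathsf T_z$ lies in a shift of $\cA$. Taking direct sums shows that the shift is the same for all of them. Nested hearts of bounded t-structures are equal, so $\cX\cap\mathsf T_z=(\cA\cap\mathsf T_z)[n_z]$ for some integer $n_z$. It follows that $\Phi\C_z[n_z]$ is simple in $\cX$. So it is the skyscraper sheaf $\C_{x(z)}$ of a closed point $x(z)\in X$.

\emph{Step 3: the hearts agree.} Let $t_Z(E,z)$ be the highest degree in which the stalk $(\rho E)_z$ has cohomology, or $-\infty$ if there is none. Define $t_X(E,x)$ in the same way, using the stalk at $x$ of $E\in D^b(X)$. Both functions are upper semicontinuous. Lemma \ref{key}, on a small invariant affine neighborhood of $z$, gives
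\[ -t_Z(E,z)=\inf\{n:\Hom^n(E,\Phi\C_z)\neq0\}. \]
The analogous formula on $X$ is clear. Therefore
\begin{equation}\label{top}
t_X(E,x(z))=t_Z(E,z)+n_z .
\end{equation}
Taking $E=\Phi\C_{z'}$ shows that $z\mapsto x(z)$ is injective. Taking $E=\C_x$, for which $\rho E\neq0$ by Corollary \ref{amplitude}, shows that it is surjective. It is a homeomorphism on closed points, because on each side the closed sets are the sets $\{t(E,-)>-\infty\}$.

Now \eqref{top} for $E=\Phi\O_Z$ shows that $n_z$ is upper semicontinuous, and for $E=\O_X$ it shows that $-n_z$ is. As $X$ is connected, $n_z$ is constant, and after a shift it is $0$. By \eqref{top} and Corollary \ref{amplitude}, the two t-structures have the same objects in degrees $\leq0$. So they coincide.

\emph{Step 4: conclusion.} We now have $\coh(Z)\simeq\coh(X)$, so $X\cong Z$ by Gabriel's theorem \cite{Ga}. The functor $\Phi:D^b(Z)\to D^b(X)$ is t-exact and an equivalence on hearts. It is compatible with Yoneda products, so on each $\Ext^n$ it agrees with the bijection induced by the equivalence of hearts. Hence $\Phi$ is an equivalence. By Theorem \ref{compare}, the pair is conical and $s$ is regular.
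\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(1) Let $z\in Z$ and take coordinates \eqref{coords}. Put $\alpha_l=\deg a_l$ and $\beta_j=2-\deg b_j$. We use two invariant affine spaces through $z$. The first is $\Spec\C[a]\subset p^{-1}(z)$. The second is $\Spec\C[b]$, the set of points tending to $z$ as $\lambda\to\infty$.

For degree reasons, all partial derivatives of $F$ vanish on the first space except possibly the $F_{b_j}$, which have degrees $\beta_j$. On the second, all vanish except possibly the $F_{a_l}$, which have degrees $2-\alpha_l$. The origin is the only fixed point of either space. So each of these two systems of equations has only the trivial solution.

Fix $n$, and set to zero those $a_l$ with $\alpha_l<n$. The $F_{b_j}$ with $\beta_j<n$ then vanish identically. Counting equations and unknowns gives
\[ \#\{j:\beta_j\geq n\}\geq\#\{l:\alpha_l\geq n\}. \]
The same argument on $\Spec\C[b]$ gives the opposite inequality. So the $\alpha_l$ and the $\beta_j$ agree as multisets. The $F_{b_j}$ are therefore a homogeneous system of parameters of $\C[a]$, and the quotient has dimension $\prod\beta_j/\prod\alpha_l=1$. Thus they generate the ideal $(a)$, the matrix $H$ is invertible, and $z$ is conical.

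By Lemma \ref{hessian}, $C\cap p^{-1}(z)$ is dual to $\coker(ds_z)$. It consists of fixed points, so $ds_z$ is surjective. Hence $s$ is regular and $Z$ is nonsingular. The degree $2$ part of the cotangent space of $C$ at $z$ is $\coker(ds_z)=0$. So $C$ and $Z$ have the same points and the same tangent spaces, and $C=Z$. Now apply Theorem \ref{B}(1).

(2) Sufficiency follows from (1). Conversely, suppose that $\D(S,F)\simeq D^b(X)$. By Bondal and Orlov \cite[Theorem 3.1]{BO}, the autoequivalences of $D^b(X)$ are generated by automorphisms, twists by line bundles, and shifts. So $-\otimes\cL$ is t-exact up to a shift. By Theorem \ref{B}(2), the pair is conical, $s$ is regular, and $Z\cong X$. A regular section with nonsingular zero scheme is transverse to the zero section. Lemma \ref{hessian} then shows that every critical point is fixed, and $C=Z$ by the proof of (1).
\end{proof}

\begin{rmk}
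In Theorem \ref{C}(1), the Hessian of $F$ is a nondegenerate quadratic function on the normal bundle $N_{C/S}$, with critical scheme $C$. Applying the theorem twice gives $\D(S,F)\simeq\D(N_{C/S},\operatorname{Hess}F)$. So invariance under deformation to the normal bundle, proved for linear models in \cite[Theorem 4.1]{Sh}, holds whenever the critical points are fixed.
\end{rmk}

\begin{exmp}\label{exoflop}
The following is an exoflop in the sense of Aspinwall \cite{As}. Let $G=\C^\times$ act on $\A^6$, where the coordinates $u,u',x_1,x_2,y_1,y_2$ have weights $1,1,-1,-1,0,0$. Give $u$ degree $2$ and the other coordinates degree $0$, and put $F=u(x_1y_1+x_2y_2)$.

The quotient $S_-=\{x\neq0\}/G$ is a linear model. Its scheme $Z$ is the total space $X$ of $\O_{\P^1}(-1)^{\oplus2}$, so $\D(S_-,F)\simeq D^b(X)$. Let $S_+=\{(u,u')\neq0\}/G$. The $G$ weights sum to zero, so Segal's theorem \cite[Theorem 3.3]{Se} gives $\D(S_+,F)\simeq\D(S_-,F)$.

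The critical scheme on $S_+$ contains the curve $\{x=y=0\}\cong\P^1$. At the fixed point $u'=0$ of this curve, the coordinate $u'/u$ has degree $-2$. Thus $(S_+,F)$ is not conical, although its category of graded D-branes is $D^b(X)$. So the hypothesis on $\cL$ in Theorem \ref{B}(2) is necessary.
\end{exmp}

\end{document}
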